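\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[A short proof of null-controllability with moving control]{A short proof of the null-controllability of hypoelliptic Ornstein-Uhlenbeck equations with moving control supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Beauchard, Egidi and Pravda-Starov on the null-controllability of non-autonomous Ornstein-Uhlenbeck equations from moving control supports. It uses no spectral estimate, no frequency cutoff, no density point and no telescoping series. Jensen's inequality on a product of strips provides an estimate at each time, and a single integration in time turns it into the observability estimate. Combined with a known smoothing estimate, the same argument recovers their result on accretive quadratic operators with zero singular spaces.
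\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with control problems on $\rr^d$ of the form
\begin{equation}\label{sys}
(\partial_t+P)f(t,x)=\un_{\omega(t)}(x)u(t,x), \qquad f|_{t=0}=f_0\in L^2(\rr^d),
\end{equation}
where the diffusion in $P$ may be degenerate and the region $\omega(t)$ reached by the control changes with time. Solutions are always mild solutions. We write $\lambda$ for the Lebesgue measure, $B_d(x,r)$ for the open Euclidean balls and $\|\cdot\|$ for the norm of $L^2(\rr^d)$. We set $D=-i\nabla$ and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$.

\begin{Def}[Moving control support]
A family $(\omega(t))_{t\in J}$ of subsets of $\rr^d$, indexed by an interval, is a moving control support when $\{(t,x): t\in J,\ x\in\omega(t)\}$ is measurable.
\end{Def}

\begin{Def}[Null-controllability]
We call \eqref{sys} null-controllable on $[0,T]$ when each $f_0\in L^2(\rr^d)$ admits a control $u\in L^2((0,T)\times\rr^d)$ for which $f(T)=0$.
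\end{Def}

\begin{Def}[Thick set]
Given $\delta>0$ and $\alpha\in(0,+\infty)^d$, a measurable set is $(\delta,\alpha)$-thick when it fills at least the proportion $\delta$ of each translate of the box $\prod_j[0,\alpha_j]$. It is thick when this holds for some $\delta$ and $\alpha$.
\end{Def}

For the heat equation and a fixed control subset, null-controllability is equivalent to thickness, by independent works of Egidi and Veseli\'c~\cite{EV} and of Wang, Wang, Zhang and Zhang~\cite{WWZZ}. Beauchard and Pravda-Starov~\cite{BPS1,BPS2} treated two classes of hypoelliptic equations, controlled from open sets that contain evenly distributed balls. Beauchard, Egidi and Pravda-Starov~\cite{BEPS} then obtained null-controllability for both classes from thick moving supports. The two theorems stated below are theirs. Our contribution is a simpler proof.

\subsection{Null-controllability of non-autonomous Ornstein-Uhlenbeck equations}

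\subsubsection{The equation and the rank condition}
Let $I$ be an open interval containing $[0,T]$, with $T>0$, and let $A,B\in C^\infty(I,M_d(\rr))$. The equation under study is
\begin{equation}\label{OU}
\partial_tf-\tfrac12\Tr\big(A(t)A(t)^T\nabla_x^2f\big)-\langle B(t)x,\nabla_xf\rangle=\un_{\omega(t)}(x)u, \qquad f|_{t=0}=f_0.
\end{equation}
We set $\tilde A_0=A$ and $\tilde A_{k+1}=\tilde A_k'+B\tilde A_k$, and we define the resolvent $R$ by
$$\partial_{t_1}R(t_1,t_0)=B(T-t_1)R(t_1,t_0), \qquad R(t_0,t_0)=I_d.$$

\begin{Def}[Generalized Kalman rank condition]
This condition holds at time $T$ when the columns of the matrices $\tilde A_k(T)$, $k\geq0$, span $\rr^d$.
\end{Def}

\subsubsection{The main result and its proofs}
The following is~\cite{BEPS} (Theorem~1.5).

\begin{thm}\label{main}
Suppose that the generalized Kalman rank condition holds at time $T$, and let $(\omega(t))_{t\in[0,T]}$ be a moving control support.
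\begin{enumerate}
\item[$(i)$] \emph{(Sufficient condition).} Let $E\subset[0,T]$ be measurable, with
\begin{equation}\label{hypE}
\lambda(E\cap[T-r,T])>0 \quad \text{for all small } r>0.
\end{equation}
If there are $\delta,\alpha$ such that the sets $\omega(t)$, $t\in E$, are all $(\delta,\alpha)$-thick, then \eqref{OU} is null-controllable on $[0,T]$.
\item[$(ii)$] \emph{(Necessary condition).} Null-controllability of \eqref{OU} on $[0,T]$ implies
\begin{equation}\label{intthick}
\exists r,\delta>0,\ \forall x\in\rr^d, \quad \int_0^T\lambda\big(B_d(x,r)\cap R(0,T-t)\omega(t)\big)dt\geq\delta.
\end{equation}
\item[$(iii)$] For supports of the form $\omega(t)=R(T-t,0)\omega_0$, null-controllability of \eqref{OU} on $[0,T]$ is equivalent to the thickness of $\omega_0$.
\end{enumerate}
\end{thm}

Condition \eqref{intthick} was later shown by Alphonse and Martin~\cite{AM} to characterize, for autonomous equations and fixed supports, approximate null-controllability with uniform cost. By a recent counterexample of M.~Wang and C.~Zhang~\cite{WZ2}, it does not imply null-controllability in general.

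The difficulty lies in assertion $(i)$. The proof in~\cite{BEPS} follows the method of Lebeau and Robbiano~\cite{LR}, in the form given by Miller~\cite{Mi}. Solutions are split into low and high frequencies, and the low ones are handled by Kovrijkine's quantitative Logvinenko-Sereda theorem~\cite{Ko}. A sequence of times is then built near a density point of $E$, and a telescoping series is summed along it. Bombach, Gabel, Seifert and Tautenhahn~\cite{BGST}, and Gabel and Seelmann~\cite{GS}, streamlined and generalized the abstract part of this scheme, with the same ingredients. Marbach's notes~\cite{Ma} survey the method.

The present proof needs none of these ingredients. It has three short steps:
\begin{enumerate}
\item[1)] By Taylor's formula, the rank condition gives Gaussian decay of the Fourier transform of adjoint solutions (Proposition~\ref{gram}).
\item[2)] By Jensen's inequality, a function with such a decay is controlled by its restriction to a thick set, up to a remainder (Proposition~\ref{jensen}).
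\item[3)] With a suitable weight and time variable, this reads $W(\tau)\leq O(\tau)+\beta W(\beta\tau)$, where $O$ is the observation and $0<\beta<1$. Integrating in $\tau$ absorbs the remainder (Theorem~\ref{obs}).
\end{enumerate}
Apart from the usual duality lemma, the only result quoted is the Poisson-Jensen inequality for bounded holomorphic functions of one variable.

Several ideas are borrowed. Step 1 rests on the same two facts as~\cite{BEPS} (Proposition~4.1), which follows Sj\"ostrand~\cite{Sj}, but avoids the argument by contradiction and the covering of the sphere. The use of analyticity in place of spectral estimates is found in~\cite{AEWZ} and, on $\rr^d$, in~\cite{WZ1}, together with telescoping series. Proposition~\ref{jensen} is an additive form of an interpolation inequality of~\cite{WWZZ}. Its proof adapts the classical potential-theoretic proof of the Logvinenko-Sereda theorem, see~\cite{HJ}, with strips in place of a half-plane. The weight in Step 3 comes from~\cite{Mi}. The time variable is the accumulated measure of $E$, as in~\cite{WZ2} (Proposition~2.2), where it is followed by a telescoping sum. We have not found elsewhere the integration that replaces this sum, nor the resulting direct route to observability.

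\subsection{Evolution equations associated to quadratic operators}

Let $q$ be a complex-valued quadratic form on $\rr^{2d}$ with $\Re q\geq0$. Its Weyl quantization $q^w$, taken with its maximal domain, generates a contraction semigroup $e^{-tq^w}$ on $L^2(\rr^d)$, whose adjoint is $e^{-t\overline q^w}$, see~\cite{Ho}. Denoting by $\sigma$ the symplectic form and by $q(\cdot,\cdot)$ the polarization of $q$, the Hamilton map $F$ and the singular space $S$ are given by
\begin{equation}\label{sing}
q(X,Y)=\sigma(X,FY), \qquad S=\rr^{2d}\cap\bigcap_{j=0}^{2d-1}\operatorname{Ker}\big[\Re F(\Im F)^j\big].
\end{equation}
Our argument also yields~\cite{BEPS} (Theorem~1.6):

\begin{thm}\label{quad}
Suppose that $\Re q\geq0$ and $S=\{0\}$. Let $(\omega(t))_{t\in[0,T]}$ be a moving control support that is $(\delta,\alpha)$-thick, with fixed $\delta$ and $\alpha$, on a set of times $E\subset[0,T]$ of positive measure. Then \eqref{sys} with $P=q^w$ is null-controllable on $[0,T]$.
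\end{thm}

For this second result, and for it only, we quote a smoothing estimate of Hitrik, Pravda-Starov and Viola~\cite{HPSV}, on which the proof in~\cite{BEPS} also rests.

\subsection{Structure of this article}
Section~\ref{sec:obs} contains the observability argument. Theorems~\ref{main} and~\ref{quad} are deduced from it in Sections~\ref{sec:OU} and~\ref{sec:quad}. The appendix records the classical facts that are used.

\section{A direct observability argument with moving control subsets}\label{sec:obs}

It is convenient to measure thickness with balls (see Section~\ref{app:thick}). For $\rho,r>0$, let $\mathcal T(\rho,r)$ be the class of measurable sets $\omega\subset\rr^d$ such that
$$\forall x\in\rr^d, \quad \lambda\big(\omega\cap B_d(x,r)\big)\geq\rho.$$
The norm $\|e^{a|D|^2}f\|$ is understood to be infinite when $e^{a|\xi|^2}\widehat f\notin L^2(\rr^d)$.

\begin{thm}\label{obs}
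Let $J=[t_0,t_1]$ have length at most $1$, let $E\subset J$ have positive measure, and let $(\omega(t))_{t\in J}$ be a moving control support with $\omega(t)\in\mathcal T(\rho,r)$ for $t\in E$. Let $g\in C^0(J,L^2(\rr^d))$ have a non-increasing norm and satisfy
\begin{equation}\label{smooth}
\forall t_0\leq s<t\leq t_1, \quad \big\|e^{c(t-s)^m|D|^2}g(t)\big\|\leq C_0\|g(s)\|,
\end{equation}
with $c>0$ and $m,C_0\geq1$. Then, for a constant $C$ depending only on $d,\rho,r,c,m,C_0$,
$$\|g(t_1)\|^2\leq\exp\Big(\frac{C}{\lambda(E)^m}\Big)\int_E\|g(t)\|^2_{L^2(\omega(t))}dt.$$
\end{thm}

We first establish an estimate at a fixed time.

\begin{Prop}\label{jensen}
Let $\omega\in\mathcal T(\rho,r)$ and $\gamma=\rho(2\cosh\pi r)^{-d}$. For all $a,\kappa>0$ and $f\in L^2(\rr^d)$,
\begin{equation}\label{onetime}
e^{\gamma\kappa}\|f\|^2\leq e^{\kappa}\|f\|^2_{L^2(\omega)}+e^{\frac{d}{2a}}\big\|e^{a|D|^2}f\big\|^2.
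\end{equation}
\end{Prop}

Note that $0<\gamma<1$, since $\rho\leq(2r)^d$.

\begin{proof}
We may assume the right-hand side finite. By Fourier inversion, $f$ is then an entire function, bounded on $\rr^d+i[-1,1]^d$, and $f(\cdot+iy)$ has Fourier transform $e^{-y\cdot\xi}\widehat f(\xi)$. As $2\sqrt d|\xi|-2a|\xi|^2\leq\frac d{2a}$, the Plancherel theorem gives
\begin{equation}\label{shift}
\forall y\in[-1,1]^d, \quad \|f(\cdot+iy)\|^2\leq e^{\frac{d}{2a}}\big\|e^{a|D|^2}f\big\|^2.
\end{equation}

Let $\nu_1$ be the probability measure on $\rr\cup(\rr+i)$ with density $(2\cosh(\pi\Re\zeta))^{-1}$ on each of the two lines, that is, the harmonic measure of the strip between them seen from $i/2$. Set $\nu=\nu_1^{\otimes d}$ and $y_0=(\frac12,\dots,\frac12)$. We apply Lemma~\ref{strip} in each variable in turn, which is legitimate because $\log|f|$ is bounded above on $\rr^d+i[0,1]^d$. This gives, for $x\in\rr^d$,
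$$\log|f(x+iy_0)|^2\leq\int\log|f(x+z)|^2d\nu(z).$$
Regard $\omega$ as a subset of $\cc^d$. The part of $\nu$ carried by $\rr^d$ has a density at least $(2\cosh\pi r)^{-d}$ on $B_d(0,r)$, so that
$$\gamma\leq\int\un_\omega(x+z)d\nu(z).$$
We add $\kappa$ times this inequality to the previous one and exponentiate. By Jensen's inequality,
$$e^{\gamma\kappa}|f(x+iy_0)|^2\leq\int e^{\kappa\un_\omega(x+z)}|f(x+z)|^2d\nu(z).$$
Since $e^{\kappa\un_\omega}\leq e^\kappa\un_\omega+1$, integrating in $x$ and using \eqref{shift} yields \eqref{onetime} with $\|f(\cdot+iy_0)\|^2$ in place of $\|f\|^2$. Replacing $f(z)$ by $\overline{f(\overline z)}$, we get the same bound with $\|f(\cdot-iy_0)\|^2$. The mean of these two quantities is at least $\|f\|^2$, because $\cosh(2y_0\cdot\xi)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obs}]
\emph{Step 1: Change of time.} Let $\ell=\lambda(E)\leq1$ and $\mu(t)=\lambda(E\cap[t_0,t])$. For $0<\tau\leq\ell$, let $\theta(\tau)$ be the first time at which $\mu$ reaches the value $\tau$. As $\theta(\tau)\leq t$ is equivalent to $\tau\leq\mu(t)$, the image under $\theta$ of the Lebesgue measure on $(0,\ell]$ is $\un_E(t)dt$. Hence $\theta(\tau)\in E$ for almost every $\tau$, and
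\begin{equation}\label{O}
\int_0^\ell O(\tau)d\tau=\int_E\|g(t)\|^2_{L^2(\omega(t))}dt, \quad\text{where } O(\tau)=\|g(\theta(\tau))\|^2_{L^2(\omega(\theta(\tau)))}.
\end{equation}
Since $\mu$ is $1$-Lipschitz, we also have $\theta(\tau)-\theta(\beta\tau)\geq(1-\beta)\tau$ for $0<\beta<1$.

\medskip\noindent
\emph{Step 2: Estimate at each time.} With $\gamma$ as in Proposition~\ref{jensen}, we fix $0<\beta<1$ so close to $1$ that $\eta=1-(1-\gamma)\beta^{-m}$ is positive. We set
$$b=\frac{d}{2c(1-\beta)^m}, \quad K=\frac1\eta\Big(b+\log\frac{C_0^2}{\beta}\Big), \quad W(\tau)=e^{-(1-\gamma)K\tau^{-m}}\|g(\theta(\tau))\|^2.$$
When $\theta(\tau)\in E$, we apply \eqref{onetime} to $f=g(\theta(\tau))$ with $a=c(1-\beta)^m\tau^m$ and $\kappa=K\tau^{-m}$. By \eqref{smooth} and Step 1, $\|e^{a|D|^2}f\|\leq C_0\|g(\theta(\beta\tau))\|$. After division by $e^\kappa$, we obtain
$$W(\tau)\leq O(\tau)+C_0^2e^{(b-K)\tau^{-m}}\|g(\theta(\beta\tau))\|^2=O(\tau)+C_0^2e^{(b-\eta K)\tau^{-m}}W(\beta\tau).$$
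As $b-\eta K=\log(\beta/C_0^2)<0$ and $\tau\leq1$, it follows that for almost every $\tau\in(0,\ell)$,
$$W(\tau)\leq O(\tau)+\beta W(\beta\tau).$$

\medskip\noindent
\emph{Step 3: Integration.} We integrate over $(0,\ell)$. The last term contributes $\int_0^{\beta\ell}W$, which is finite since $W$ is bounded. Subtracting it leaves
$$\int_{\beta\ell}^\ell W(\tau)d\tau\leq\int_0^\ell O(\tau)d\tau.$$
The left-hand side is at least $(1-\beta)\ell e^{-K\ell^{-m}}\|g(t_1)\|^2$, because $(1-\gamma)\beta^{-m}<1$ and $\|g\|$ is non-increasing. In view of \eqref{O}, the theorem holds with $C=K+\frac1{1-\beta}$.
\end{proof}

\section{Proof of the main result for Ornstein-Uhlenbeck equations}\label{sec:OU}

We first remove the drift by the classical change of variables along its flow. Set
$$\Phi(t)=R(0,T-t), \qquad M(t)=\Phi(t)A(t), \qquad \Omega(t)=\Phi(t)\omega(t).$$
Then $\Phi'=\Phi B$ and $\Phi(T)=I_d$. By induction $M^{(k)}=\Phi\tilde A_k$, so that
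\begin{equation}\label{jets}
\forall k\geq0, \quad M^{(k)}(T)=\tilde A_k(T).
\end{equation}
The substitution $f(t,x)=h(t,\Phi(t)x)$, $u(t,x)=v(t,\Phi(t)x)$ is an isomorphism on initial data and on controls, and it turns \eqref{OU} into
$$\partial_th-\tfrac12\Tr\big(M(t)M(t)^T\nabla^2h\big)=\un_{\Omega(t)}v.$$
The propagator of this equation from time $T-t$ to time $T$ is the Fourier multiplier
$$G_t=\exp\Big(-\frac12\int_{T-t}^T|M(s)^TD|^2ds\Big),$$
which is a selfadjoint contraction. Thus
$$f(T)=h(T)=G_Th(0)+\int_0^TG_{T-t}\big[\un_{\Omega(t)}v(t)\big]dt.$$
By Lemma~\ref{HUM}, equation \eqref{OU} is null-controllable on $[0,T]$ if and only if
\begin{equation}\label{OUobs}
\exists C>0,\ \forall g_0\in L^2(\rr^d), \quad \|G_Tg_0\|^2\leq C\int_0^T\|G_tg_0\|^2_{L^2(\Omega(T-t))}dt.
\end{equation}

\subsection{Sufficient condition}

\begin{Prop}\label{gram}
Under the generalized Kalman rank condition at time $T$, there are $0<\eps\leq\min(T,1)$, $c>0$ and $m\geq1$ such that
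$$\forall T-\eps\leq s<t\leq T,\ \forall\xi\in\rr^d, \quad \frac12\int_s^t|M(\tau)^T\xi|^2d\tau\geq c(t-s)^m|\xi|^2.$$
\end{Prop}

\begin{proof}
By \eqref{jets}, there is an integer $n$ for which $\sum_{k\leq n}|M^{(k)}(s)^T\xi|^2$ is a positive definite form at $s=T$. By continuity, it is at least $c_1^2|\xi|^2$, with $c_1>0$, for $s\in[T-\eps,T]$ and $\eps$ small. Let $|\xi|=1$ and $h=t-s\leq1$. Uniformly in $s$, $\xi$ and $z\in[0,1]$, Taylor's formula gives
$$M(s+hz)^T\xi=p(z)+\mathcal O(h^{n+1}), \qquad p(z)=\sum_{k=0}^n\frac{z^k}{k!}h^kM^{(k)}(s)^T\xi.$$
We have $\sum_{k\leq n}|p^{(k)}(0)|^2\geq c_1^2h^{2n}$. All norms on the $\rr^d$-valued polynomials of degree at most $n$ being equivalent, $\|p\|_{L^2(0,1)}\geq2c_2h^n$ for some fixed $c_2>0$. After decreasing $\eps$, the remainder is at most $c_2h^n$. Therefore
$$\int_s^t|M(\tau)^T\xi|^2d\tau=h\int_0^1|M(s+hz)^T\xi|^2dz\geq c_2^2h^{2n+1}.\qedhere$$
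\end{proof}

We can now prove assertion $(i)$. The function $g(t)=G_tg_0$ has a non-increasing norm, and by Proposition~\ref{gram} it satisfies \eqref{smooth} on $J=[0,\eps]$ with $C_0=1$. The set $E'=(T-E)\cap J$ has positive measure by \eqref{hypE}. As $\Phi$ and $\Phi^{-1}$ are bounded on $[0,T]$, the sets $\Omega(T-t)$, $t\in E'$, belong to a common class $\mathcal T(\rho,r)$, see Section~\ref{app:thick}. Theorem~\ref{obs} gives
\begin{equation}\label{cost}
\|G_Tg_0\|^2\leq\|G_\eps g_0\|^2\leq\exp\Big(\frac C{\lambda(E')^m}\Big)\int_{E'}\|G_tg_0\|^2_{L^2(\Omega(T-t))}dt,
\end{equation}
and \eqref{OUobs} follows.

\begin{rk}
The constant in \eqref{cost} depends on $E$ only through $\lambda(E\cap[T-\eps,T])$. Its dependence on $\delta$ and $\alpha$, which plays no part in Theorem~\ref{main}, is poorer than the one obtained from Kovrijkine's theorem in~\cite{BEPS} \emph{(Remark~4.2)}.
\end{rk}

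\subsection{Necessary condition}

As in~\cite{BEPS}, we test \eqref{OUobs} on the translates of one function, but no explicit computation is needed. Fix a non-zero Schwartz function $\phi$. Then $G_T\phi\neq0$, and $|G_t\phi|\leq N=\|\widehat\phi\|_{L^1}$ for all $t$. Since $G_t$ commutes with translations, \eqref{OUobs} applied to $\phi(\cdot-x)$ gives, for all $x\in\rr^d$ and $r>0$,
$$\|G_T\phi\|^2\leq CN^2\int_0^T\lambda\big(B_d(x,r)\cap\Omega(t)\big)dt+C\int_0^T\int_{|y|\geq r}|G_t\phi(y)|^2dy\,dt.$$
The last term does not depend on $x$, and it tends to $0$ as $r\to+\infty$ by dominated convergence. Choosing $r$ so that it is at most $\frac12\|G_T\phi\|^2$, we obtain \eqref{intthick}. This proves $(ii)$.

In assertion $(iii)$, we have $\Omega(t)=\omega_0$ for all $t$. If $\omega_0$ is thick, then \eqref{cost} holds with $E'=[0,\eps]$. Conversely, \eqref{intthick} says that $\omega_0\in\mathcal T(\delta/T,r)$, so that $\omega_0$ is thick. The proof of Theorem~\ref{main} is complete.

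\section{Proof of the null-controllability for quadratic equations}\label{sec:quad}

The form $\overline q$ satisfies the same assumptions as $q$. Let $\mathcal H=|D|^2+|x|^2$. According to~\cite{HPSV} (Theorem~1.2), there are $C_1\geq1$ and $0<\eps\leq1$ such that, in operator norm on $L^2(\rr^d)$,
$$\forall 0<t\leq\eps,\ \forall N\geq0, \quad \|\mathcal H^Ne^{-t\overline q^w}\|\leq C_1^{N+1}N!\,t^{-mN}.$$
Here $m=2k_0+1$, where $k_0$ is the least integer such that the indices $j\leq k_0$ suffice to make the intersection in \eqref{sing} zero. Summing the exponential series, we get $\|e^{s\mathcal H}e^{-t\overline q^w}\|\leq2C_1$ for $s=t^m/(2C_1)$. Mehler's classical formula, conjugated by the Fourier transform, reads
$$e^{-s\mathcal H}=e^{-\frac12\tanh(s)|D|^2}e^{-\frac12\sinh(2s)|x|^2}e^{-\frac12\tanh(s)|D|^2}.$$
As $\tanh s\geq s/2$ for $0\leq s\leq1$, it shows that $e^{\frac s4|D|^2}e^{-s\mathcal H}$ is a contraction. Hence
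$$\forall 0<t\leq\eps, \quad \big\|e^{\frac{t^m}{8C_1}|D|^2}e^{-t\overline q^w}\big\|\leq2C_1.$$
The function $g(t)=e^{-t\overline q^w}g_0$, whose norm is non-increasing, therefore satisfies \eqref{smooth} on every interval $J\subset[0,T]$ of length at most $\eps$. One of these intervals meets $T-E$ in a set of positive measure. Applying Theorem~\ref{obs} on it, with the supports $\omega(T-t)$, we obtain $\|g(T)\|^2\leq C\int_0^T\|g(t)\|^2_{L^2(\omega(T-t))}dt$, with $C$ independent of $g_0$. Theorem~\ref{quad} follows from Lemma~\ref{HUM} with $G_t=e^{-tq^w}$.

\section{Appendix}

\subsection{Hilbert uniqueness method}

\begin{Lem}\label{HUM}
Let $(G_t)_{0\leq t\leq T}$ be a strongly continuous family of bounded operators on $L^2(\rr^d)$, and let $(\omega(t))_{t\in[0,T]}$ be a moving control support. Each $f_0\in L^2(\rr^d)$ admits $u\in L^2((0,T)\times\rr^d)$ with $G_Tf_0+\int_0^TG_{T-t}[\un_{\omega(t)}u(t)]dt=0$ if and only if
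$$\exists C>0,\ \forall g_0\in L^2(\rr^d), \quad \|G_T^*g_0\|^2\leq C\int_0^T\|G_t^*g_0\|^2_{L^2(\omega(T-t))}dt.$$
\end{Lem}

\begin{proof}
By Douglas' lemma~\cite{Do}, two bounded operators between Hilbert spaces with the same target satisfy $\operatorname{Ran}L_1\subset\operatorname{Ran}L_2$ if and only if $\|L_1^*g_0\|^2\leq C\|L_2^*g_0\|^2$ for some $C$ and all $g_0$. Take $L_1=G_T$ and $L_2u=\int_0^TG_{T-t}[\un_{\omega(t)}u(t)]dt$.
\end{proof}

\subsection{Poisson-Jensen inequality in a strip}

The next lemma is classical, see e.g.~\cite{SW} (Chapter~V, Lemma~4.2).

\begin{Lem}\label{strip}
If $\varphi$ is bounded and continuous on $\{0\leq\Im\zeta\leq1\}$, and holomorphic inside, then
$$\log\big|\varphi\big(\tfrac i2\big)\big|\leq\int_\rr\big(\log|\varphi(s)|+\log|\varphi(s+i)|\big)\frac{ds}{2\cosh\pi s}.$$
\end{Lem}

\begin{proof}
A bounded holomorphic function $\psi$ on the upper half-plane satisfies the Poisson-Jensen inequality $\log|\psi(i)|\leq\int_\rr\log|\psi(u)|\frac{du}{\pi(1+u^2)}$. Apply it to the function defined by $\psi(e^{\pi\zeta})=\varphi(\zeta)$, and substitute $u=\pm e^{\pi s}$.
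\end{proof}

\subsection{Elementary facts about thick subsets}\label{app:thick}

A $(\delta,\alpha)$-thick set belongs to the class $\mathcal T(\delta\alpha_1\cdots\alpha_d,|\alpha|)$, since a ball of radius $|\alpha|$ contains a translate of the box. Conversely, a set in $\mathcal T(\rho,r)$ is thick, since a cube of side $2r$ contains a ball of radius $r$. Finally, let $\omega\in\mathcal T(\rho,r)$, and let the matrices $\Phi$ and $\Phi^{-1}$ have norms at most $L$. Then $\Phi\omega\in\mathcal T(L^{-d}\rho,Lr)$, because $|\det\Phi|\geq L^{-d}$ and
$$\Phi\big(\omega\cap B_d(\Phi^{-1}x,r)\big)\subset\Phi\omega\cap B_d(x,Lr).$$

\end{document}
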